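# Eigenvector Universality for Log-Concave Samples at the Spectral Edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the sample covariance matrix of $N$ independent copies of an isotropic log-concave vector in $\mathbb R^M$, with $M$ proportional to $N$. We prove that its leading eigenvectors are asymptotically Haar distributed and independent of the leading eigenvalues. This holds for every polynomial statistic of fixed degree, on the scale of its own fluctuations. Consequences include Gaussianity of projections, quantum unique ergodicity with optimal error and Gaussian fluctuations, and a central limit theorem for the inverse participation ratio. The proof is a column-by-column comparison with a Wishart matrix, in which only two moments match.

## 1. Introduction

The principal components of a sample $y_1,\dots,y_N\in\mathbb R^M$ are the leading eigenvectors $u_1,u_2,\dots$ of
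$$S=\frac1N\sum_{i=1}^N y_iy_i^{\mathsf T}.$$
For independent standard Gaussian samples, they are Haar distributed and independent of the eigenvalues. This is the null model of principal component analysis. The question of how much of it survives for other isotropic populations goes back to Silverstein [Sil].

When the coordinates of $y_i$ are independent, projections of edge eigenvectors onto finitely many fixed directions are asymptotically Gaussian [BKYY]. The basic example with dependent coordinates is an isotropic log-concave vector, such as a uniform point of a convex body. Its sample covariance matrix has been studied since [KLS]. The eigenvalues are now known to be rigid [BX], and the largest one follows the Tracy–Widom law [CL]. For the eigenvectors, the local laws of [FMPW, MM] give delocalization bounds. To our knowledge, however, no limit law is known, even for a single coordinate of $u_1$.

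In this article we determine the limit law of all polynomial statistics of the leading eigenvectors, for every isotropic log-concave population.

### 1.1. Main Results

We assume throughout that $\varphi=M/N\to\varphi_\infty\in(0,\infty)\setminus\{1\}$. We write $\|\cdot\|$ for the Euclidean (Hilbert–Schmidt) norm of vectors, matrices and tensors, and $\|\cdot\|_{\rm op}$ for the operator norm.

**Definition 1.1 (Admissible vector).** Let $y=y^{(N)}\in\mathbb R^M$ be centered, with covariance $I$, finite moments, and cumulant tensors $\kappa_r$. We call $y$ admissible if, for all $r>a\ge1$, $\delta>0$ and $N\ge N_0(r,\delta)$,
$$|\langle\kappa_r,U\otimes U'\rangle|\le N^\delta\|U\|\|U'\|\tag{1.1}$$
for all tensors $U,U'$ of orders $a$ and $r-a$.

**Proposition 1.2.** A centered vector with covariance $I$ is admissible in each of the following cases.

1. It is log-concave.
2. It satisfies a Poincaré inequality with constant $N^{o(1)}$.
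3. Its coordinates are independent, with uniformly bounded moments of each order.

Let $y_1,\dots,y_N$ be independent copies of an admissible vector. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $S$, and give the unit eigenvectors $u_j$ independent uniform signs. Set
$$E_+=(1+\sqrt\varphi)^2,\qquad \hat\lambda_j=N^{2/3}(\lambda_j-E_+),\qquad \mathbf U=(u_1,\dots,u_k).$$
Let $\Theta$ be a uniformly distributed orthonormal $k$-frame in $\mathbb R^M$. Independently of $\Theta$, let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy$_1$ point process multiplied by $(1+\sqrt{\varphi_\infty})^{4/3}\varphi_\infty^{-1/6}$.

**Theorem 1.3 (Eigenvector universality).** Fix $k,d,m\in\mathbb N$. Let $P_1,\dots,P_m$ be real polynomials on $\mathbb R^{M\times k}$ of degree at most $d$, depending arbitrarily on $N$, with $\sup_N\mathbb E P_i(\Theta)^2<\infty$.

1. For all $\delta,D>0$ and large $N$, we have $\mathbb P(|P_i(\mathbf U)|>N^\delta)\le N^{-D}$.
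2. For every bounded Lipschitz function $F$,
$$\mathbb E F\big(\hat\lambda_1,\dots,\hat\lambda_k,P_1(\mathbf U),\dots,P_m(\mathbf U)\big)-\mathbb E F\big(\mathfrak a_1,\dots,\mathfrak a_k,P_1(\Theta),\dots,P_m(\Theta)\big)\to0.$$

**Corollary 1.4.** The following hold for indices $i,j\le k$.

1. For deterministic unit vectors $v$, the variables $\sqrt M\langle v,u_j\rangle$ converge to independent standard Gaussians.
2. For deterministic symmetric $A\neq0$ with $\operatorname{Tr}A=0$, we have $|\langle u_i,Au_j\rangle|\le N^{-1+\delta}\|A\|$ with probability at least $1-N^{-D}$. If $\|A\|_{\rm op}/\|A\|\to0$, then the variables $M\langle u_i,Au_j\rangle/\|A\|$, $i\le j$, converge to independent centered Gaussians with variances $1+\delta_{ij}$.
3. The variables $\sqrt{M/24}\,\big(M\sum_a u_j(a)^4-3\big)$ converge to independent standard Gaussians.

### 1.2. Related Works

Universality of edge eigenvectors under two matching moments was discovered in [KY13] for Wigner matrices. It was extended to sample covariance matrices in [BKYY]; see [DLY] for general population covariance. Eigenstate thermalization and its bulk fluctuations were established for Wigner matrices in [CES1, CES2], and the fluctuations at the edge in [BCLX]. Recent results on many entries of a Wigner eigenvector include [BBS, BL, Osm]. All of these works use independent entries. Even in that setting, we know of no earlier version of Theorem 1.3 for arbitrary degree.

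For dependent coordinates, [BX] proved the Tracy–Widom law for unconditional log-concave vectors. Chen and Lyu [CL] removed unconditionality, assuming only concentration of quadratic forms. Our argument recovers the edge eigenvalue limit, but the new content concerns eigenvectors. Condition (1.1) appears in [FMPW], which also introduced tensor network estimates for this model. The link between the Poincaré inequality, Appell polynomials and cumulants is central to the recent proofs of the KLS conjecture [BK, BKL].

We treat a fixed number of eigenvectors at the upper edge, for identity covariance. Growing indices, general covariance, and the weaker hypothesis of [CL] are not covered.

### 1.3. Proof Strategy

We follow the scheme of Benigni, Chen, Lopatto and Xie [BCLX], which builds on [KY13, BKYY]. One expresses the eigenvector statistic through resolvents and compares it directly with the Gaussian case. The terms not cancelled by two matching moments are then controlled by multi-resolvent bounds.

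Here single entries cannot be exchanged, so we exchange whole columns, as in [PY]. There are $N$ exchanges, and each moves an edge statistic by about $N^{-1/3}$. The first-order terms cancel. The second-order terms, of size $N^{-2/3}$, do not cancel because they involve $\kappa_4$. The third-order terms have the borderline size $N^{-1}$.

The missing factors come from treating the cumulant tensors themselves as observables. We show, in resolvent form, that $\|\kappa_4(u_i,u_j,\cdot,\cdot)\|$ is at most about $N^{-1/2}$ at the edge, whereas (1.1) gives only order one. This bound is proved by the same exchange, used self-consistently in the spirit of [KY17]. It requires a norm on tensors that is stable under adding a column, which we introduce in Section 2.2.

### 1.4. Outline

Section 2 collects preliminaries, and Section 3 defines the regularized observables. Section 4 proves Theorem 1.3 assuming Lemmas 4.1 and 4.4, which are proved in Appendix B and Section 5, respectively. Appendix A contains the facts about polynomials, together with the proofs of Proposition 1.2 and Corollary 1.4.

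## 2. Preliminaries

### 2.1. Conventions

We write $X\prec Y$, or $X=O_\prec(Y)$, if $\mathbb P(|X|>N^\delta Y)\le N^{-D}$ for all $\delta,D>0$ and large $N$. This is uniform in indices, spectral parameters and deterministic tensors. An event has *high probability* if its complement has probability $O(N^{-D})$ for all $D$. All variables we estimate have moments bounded by powers of $N$. Hence bounds whose right side is at least a negative power of $N$ may be integrated over parameters and passed through conditional expectations.

Let $g,g_1,\dots,g_N$ be independent standard Gaussian vectors, independent of the sample. Define
$$S_n=\frac1N\sum_{i\le n}y_iy_i^{\mathsf T}+\frac1N\sum_{i>n}g_ig_i^{\mathsf T},\qquad Q_n=S_n-\frac1Ny_ny_n^{\mathsf T}=S_{n-1}-\frac1Ng_ng_n^{\mathsf T}.$$
Thus $S_N=S$, and $W=S_0$ is a Wishart matrix. The letter $H$ denotes any of the matrices $S_n,Q_n$, and $G(z)=(H-z)^{-1}$.

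Fix $\varepsilon\in(0,10^{-3})$. The constant $C$ in $N^{C\varepsilon}$ never depends on $\varepsilon$. Put $\eta_0=N^{-2/3+\varepsilon}$ and $z_0=E_++\mathrm i\eta_0$, and define
$$\mathbf S=\{E_+\pm\mathrm i2^l\eta_0:\ l=0,1,\dots,\ 2^l\eta_0\le N\},$$
$$\mathbf D=\{E_++N^{-2/3}w:\ |\operatorname{Re}w|\le N^\varepsilon,\ N^{-\varepsilon}\le|\operatorname{Im}w|\le1\}.$$
For $z=E_+\pm\mathrm is\in\mathbf S$, set $\sigma(z)=\min(s^{-1/4},s^{-1})$. Then $\sigma(z)\le\sigma_0:=N^{1/6-\varepsilon/4}$.

### 2.2. Notations and Definitions

Let $V$ be an $r$-linear map on $\mathbb C^M$ with values in a finite-dimensional Hilbert space. We call its arguments *legs*. A leg left free, indicated by a dot, is regarded as part of the value. We write
$$V[B_1,\dots,B_r](\zeta_1,\dots,\zeta_r)=V(B_1\zeta_1,\dots,B_r\zeta_r).$$
For $a>r$, the expression $\kappa_a[B_1,\dots,B_r]$ is $r$-linear, with the last $a-r$ legs free. By (1.1),
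$$\|\kappa_a(U,\cdot)\|\prec\|U\|\quad\text{if $U$ has order between $1$ and $a-1$},\qquad\|\kappa_a\|\prec\sqrt N.\tag{2.1}$$

Let $\pi$ be a family, possibly empty, of disjoint sets of legs, each of size at least two. We obtain $V_\pi$ by contracting each block $B\in\pi$ with $\kappa_{|B|}$. Pairs give partial traces, since $\kappa_2=I$. Let $\|V\|_{\rm tr}$ be the sum of $\|V_\pi\|$ over those $\pi$ that contain only pairs. We call $V$ *traceless* if all its partial traces vanish.

A *test tuple* $\zeta=(\zeta_1,\dots,\zeta_r)$ is chosen, with repetitions allowed, from a family of independent vectors, each distributed as $y$ or as $g$. There are boundedly many possible joint laws. Summing over them, we define
$$\|V\|_*^2=\sum_\zeta\mathbb E_\zeta\|V(\zeta)\|^2 .$$

**Lemma 2.1.** Let $V$ and $B$ be deterministic, and let $\zeta$ be a test tuple.

1. We have $\|V_\pi\|\le C\|V\|_*$ for all $\pi$.
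2. We have $\|V(\zeta)\|\prec\sum_\pi\|V_\pi\|$, where blocks of size at least three are needed only on legs carrying copies of $y$. In particular $\|V(\zeta)\|\prec\|V\|_*$, also when some legs are left free.
3. If $x,x'$ are independent, each distributed as $y$ or $g$, then $x^{\mathsf T}Bx-\operatorname{Tr}B\prec\|B\|$ and $x^{\mathsf T}Bx'\prec\|B\|$.

The bounds in (2) and (3) also hold in every $L^p$.

We will apply this lemma conditionally, to random $V$ and $B$ independent of the vectors.

### 2.3. Rigidity

Let $\mu$ be the Marchenko–Pastur law with ratio $\varphi$, and let $m_\mu$ be its Stieltjes transform. Define $\gamma_j$ by $M\mu([\gamma_j,\infty))=j-\frac12$.

**Theorem 2.2** ([PY, Theorem 3.6]; see [BX, Section 3] and [FMPW, Section 2] for this form). Consider a sample covariance matrix of $N$ independent centered vectors with covariance $I$. Suppose that each vector $x$ satisfies $\langle v,x\rangle\prec\|v\|$ and $x^{\mathsf T}Bx-\operatorname{Tr}B\prec\|B\|$ in every $L^p$, uniformly in $v$ and $B$. Then for $j\le K=\min(M,N)$,
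$$|\lambda_j-\gamma_j|\prec N^{-2/3}\min(j,K+1-j)^{-1/3}.$$

By Lemma 2.1, this applies to every $S_n$.

**Lemma 2.3.** Let $b(z)=1+N^{-1}\operatorname{Tr}G(z)$. For $z\in\mathbf S$,
$$\|G(z)\|\prec\sqrt N\sigma(z),\qquad N^{-1}\operatorname{Tr}G(z)\prec\min(1,\sigma(z)).$$
For $z\in\mathbf D$, we have $\|G(z)\|\prec N^{2/3+2\varepsilon}$. In both cases $|b(z)|\ge c>0$ with high probability.

*Proof.* By rigidity and interlacing, the eigenvalue counting function of $H$ is uniformly within $O_\prec(1)$ of that of $M\mu$. Hence $\operatorname{Tr}G(z)-Mm_\mu(z)\prec|\operatorname{Im}z|^{-1}$. For $z=E_++\mathrm is$,
$$|\operatorname{Im}m_\mu(z)|\le C|s|^{1/2},\qquad\varphi|m_\mu(z)|\le\varphi|m_\mu(E_+)|=\frac{\sqrt\varphi}{1+\sqrt\varphi}.$$
The claims on $\mathbf S$ follow from these bounds, $\|G\|^2=\operatorname{Im}\operatorname{Tr}G/s$, and $\|G\|_{\rm op}\le|s|^{-1}$.

For $z\in\mathbf D$ we have $|z-z_0|\le3\eta_0$ and
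$$G(z)=G(z_0)(I+h),\qquad h=(z-z_0)G(z),\qquad\|h\|_{\rm op}\le3N^{2\varepsilon}.\tag{2.2}$$
This gives the bound on $\|G(z)\|$. It follows that $\|h\|\prec N^{3\varepsilon}$ and $b(z)-b(z_0)\prec N^{-1/3+3\varepsilon}$. ∎

### 2.4. The Gaussian Case

**Theorem 2.4** ([Sos]; see also [RRV]). For $W$ and every fixed $k$, the vector $(\hat\lambda_1,\dots,\hat\lambda_k)$ converges in distribution to $(\mathfrak a_1,\dots,\mathfrak a_k)$, whose entries are almost surely distinct.

By rotation invariance, the frame $\mathbf U$ of $W$ has the law of $\Theta$ and is independent of the eigenvalues.

**Lemma 2.5.** Let $P$ be one of the polynomials in Theorem 1.3. For large $N$, there are real traceless forms $T_a$ with $\|T_a\|\le C$ such that, on orthonormal frames,
$$P(u_1,\dots,u_k)=\sum_{r=0}^d\ \sum_{a\in\{1,\dots,k\}^r}N^{r/2}\,T_a(u_{a_1},\dots,u_{a_r}).$$

## 3. Regularized observables

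Write $\hat H=N^{2/3}(H-E_+)$.

**Definition 3.1.** Let $T$ be a real $r$-linear form with $\|T\|_{\rm tr}\le C$. Let $f_1,\dots,f_r$ be smooth real functions supported in $[-N^\varepsilon,N^\varepsilon]$, with each derivative bounded uniformly in $N$. We call
$$Z(H)=N^{r/2}\,T\big(f_1(\hat H)g,\dots,f_r(\hat H)g\big)$$
an *observable*. Its expectation over $g$ is also called an observable.

The form $T=I/N$ gives the observables $\langle f_1(\hat H)g,f_2(\hat H)g\rangle$ and $\operatorname{Tr}f(\hat H)^2$. Fix $\delta>0$. Let $0\le\theta_t\le1$ be a function as above that equals $1$ on $[t-\delta,N^\varepsilon/2]$ and vanishes to the left of $t-2\delta$. We define the smoothed eigenvalue count $n(t)=\operatorname{Tr}\theta_t(\hat H)^2$.

**Lemma 3.2.** Up to a real error $O_\prec(N^{-10})$, we have
$$Z(H)=\int V(g,\dots,g)\prod_{j=1}^r\nu_j(\mathrm dz_j),\qquad V=N^{-r/6}\,T[G(z_1),\dots,G(z_r)],\tag{3.1}$$
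where the $\nu_j$ are deterministic complex measures on $\mathbf D$ of total variation $O(N^\varepsilon)$.

*Proof.* Let $\tilde f$ be the standard almost analytic extension of $f$ of order $l$, cut off evenly to $|\operatorname{Im}w|\le1$. Then $|\bar\partial\tilde f(w)|\le C|\operatorname{Im}w|^l$, and the Helffer–Sjöstrand formula reads
$$f(t)=\frac1\pi\int\frac{\bar\partial\tilde f(w)}{t-w}\,\mathrm d^2w.$$
The region $|\operatorname{Im}w|<N^{-\varepsilon}$ contributes $O(N^{\varepsilon-l\varepsilon})$, uniformly in real $t$. Take $l$ large, discard this region, and use $(\hat H-w)^{-1}=N^{-2/3}G(E_++N^{-2/3}w)$. ∎

Put $\omega_j=\langle u_j,g\rangle$. Given the matrix, these are independent standard Gaussians. We may therefore realize the random signs of the eigenvectors by requiring $\omega_j>0$.

Let $\mathcal G$ be the event that $\hat\lambda_1,\dots,\hat\lambda_{k+1}$ lie in $[-L,L]$ and are more than $4\delta$ apart, and that $\omega_1,\dots,\omega_k\ge\delta$.

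**Lemma 3.3.** Fix $L,\delta>0$, and let $F$ be smooth and bounded with bounded derivatives. There are a finite list $\mathbf Z$ of observables and a smooth function $\mathcal F$ such that, for both $S$ and $W$ and large $N$,
$$F\big(\hat\lambda_1,\dots,\hat\lambda_k,P_1(\mathbf U),\dots,P_m(\mathbf U)\big)=\mathcal F(\mathbf Z)\quad\text{on }\mathcal G.$$
The function $\mathcal F$ is independent of $N$ and $\varepsilon$, is bounded by $\sup|F|$, and has polynomially bounded derivatives.

*Proof.* Let $(f_l)_{l\in\mathbb Z}$ be a smooth partition of unity with $\operatorname{supp}f_l\subset[(l-1)\delta,(l+1)\delta]$. Let $\chi$ be smooth and supported in $(-\frac12,\frac12)$, with $\chi(0)=1$. Define
$$v_j=\sum_{|l|\le L/\delta+1}\chi\big(n(l\delta)-j\big)\,f_l(\hat H)g.$$
On $\mathcal G$, suppose that $\hat\lambda_i\in\operatorname{supp}f_l$. If $i\le k$, then $n(l\delta)=i$ and the support contains no other eigenvalue. If $i>k$, then $n(l\delta)\ge k+1$. Hence $v_j=\omega_ju_j$ for $j\le k$, and so
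$$\omega_j^2=\langle v_j,v_j\rangle,\qquad\hat\lambda_j=\frac{\langle v_j,\hat Hv_j\rangle}{\omega_j^{2}},\qquad T_a(u_{a_1},\dots,u_{a_r})=\frac{T_a(v_{a_1},\dots,v_{a_r})}{\omega_{a_1}\cdots\omega_{a_r}}.$$
The expressions $\langle v_j,v_j\rangle$, $\langle v_j,\hat Hv_j\rangle$ and $N^{r/2}T_a(v_{a_1},\dots,v_{a_r})$ are finite sums of observables multiplied by factors $\chi(n(l\delta)-j)$. Write $\omega_j^{-1}$ as a smooth bounded function of $\omega_j^2$ that agrees with $t^{-1/2}$ for $t\ge\delta^2$, and apply Lemma 2.5. ∎

## 4. Two moment comparison and proof of the main theorem

### 4.1. Preliminary Lemmas

Define the control parameter
$$\Lambda(H)=1+\max\frac{\|\kappa_a[G(z_1),\dots,G(z_r)]\|_*}{\sqrt N\,\sigma(z_1)\cdots\sigma(z_r)},\tag{4.1}$$
where the maximum is over $(a,r)\in\{(3,2),(4,2),(6,2),(4,3)\}$ and $z_1,\dots,z_r\in\mathbf S$.

**Lemma 4.1 (Multi-resolvent bounds).** We have $\Lambda(H)\prec1$. Moreover, every deterministic $r$-linear map $T$ satisfies
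$$\|T[G(z_0),\dots,G(z_0)]\|_*\prec N^{r/6}\|T\|_{\rm tr}.$$

The proof is in Appendix B. The next two lemmas do not rely on it.

**Lemma 4.2.** In $V=T[G(z_1),\dots,G(z_r)]$, replace some parameters equal to $z_0$ by points of $\mathbf D$. The resulting map $V'$ satisfies $\|V'\|_*\prec N^{C\varepsilon}\|V\|_*$.

*Proof.* By (2.2), $V'(\zeta)=V(\zeta_1+h_1\zeta_1,\dots,\zeta_r+h_r\zeta_r)$ with $\|h_j\|\prec N^{3\varepsilon}$. Expand by multilinearity. A term with $h_j\zeta_j$ in the legs $j\in J$ is at most $\prod_{j\in J}\|h_j\zeta_j\|$ times the norm of $V(\zeta)$ with those legs free. Now apply Lemma 2.1. ∎

Fix $Q=Q_n$, with resolvent $R$. Let $x$ be independent of $Q$ and distributed as $y$ or $g$. Let $\Delta$ denote the difference between the two expectations over $x$ alone. For a spectral parameter $z$ and a vector $\zeta$, put
$$\ell=\frac{x^{\mathsf T}R(z)\zeta}N,\qquad Y=\frac{x^{\mathsf T}R(z)x-\operatorname{Tr}R(z)}N,\qquad c=\frac1{b(z)+Y},$$
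where $b$ is defined using $Q$. Both $|c|$ and $|b|^{-1}$ are at most $|z|/|\operatorname{Im}z|$, because $Q\ge0$.

By the Sherman–Morrison formula, the resolvent of $Q+xx^{\mathsf T}/N$ maps $\zeta$ to $R(\zeta-c\ell x)$. Let $V=T[R(z_1),\dots,R(z_r)]$, and let $V^x$ be the same map after adding the column $x$. Then
$$V^x(\zeta)=\sum_{J\subset\{1,\dots,r\}}\ \prod_{j\in J}(-c_j\ell_j)\;V(x^J,\zeta^{J^c}),\tag{4.2}$$
where $x$ replaces $\zeta_j$ in the legs $j\in J$. If $\zeta$ is a test tuple independent of $(Q,x)$, then $(x^J,\zeta^{J^c})$ is also a test tuple. This is the reason for the definition of $\|\cdot\|_*$.

Lemmas 2.1 and 2.3 give
$$\ell,\,Y\prec\begin{cases}\Psi:=N^{-1/3-\varepsilon/4},&z\in\mathbf S,\\ N^{-1/3+2\varepsilon},&z\in\mathbf D.\end{cases}\tag{4.3}$$
We may therefore expand $c=b^{-1}-b^{-2}Y+\cdots$ in (4.2). This leads to *monomials of order $t$*,
$$\mathsf M=\ell_1\cdots\ell_p\;Y_1\cdots Y_{t-p}\;\beta(x,\dots,x),\qquad1\le p\le t.$$
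Here the factors may have different spectral parameters, the vectors in $\ell_1,\dots,\ell_p$ form a test tuple independent of $(Q,x)$, and the $p$-linear form $\beta$ does not depend on $x$.

Orders add under multiplication. A monomial of order one is quadratic in $x$, so it satisfies $\Delta\mathsf M=0$.

**Lemma 4.3.** A monomial of order two with parameters in $\mathbf S$ satisfies
$$\Delta\mathsf M\prec N^{-7/6}\Lambda(Q)\|\beta\|.$$
For parameters in $\mathbf D$, the same holds with an additional factor $N^{C\varepsilon}$.

*Proof.* We have $\mathbb Ey^{\otimes4}-\mathbb Eg^{\otimes4}=\kappa_4$. If $p=2$, this gives
$$|\Delta\mathsf M|\le N^{-2}\|\kappa_4(R\zeta,R'\zeta',\cdot,\cdot)\|\,\|\beta\|\prec N^{-3/2}\sigma_0^2\Lambda\|\beta\|,$$
and $\sigma_0^2\le N^{1/3}$.

If $p=1$, then $|\Delta\mathsf M|\le N^{-2}\|\kappa_4(R',R\zeta,\cdot)\|\|\beta\|$, where the matrix $R'$ occupies two legs. Suppose that the parameter of $R'$ is in the upper half-plane; the other case is symmetric. Let $w_0,\dots,w_K$ be the points of $\mathbf S$ from this parameter upward. Then
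$$R'=R(w_K)+\sum_{l<K}(w_l-w_{l+1})\,\mathbb E_{g'}\big[R(w_l)g'\otimes R(w_{l+1})g'\big],$$
with $g'$ an independent Gaussian vector. Since $\|R(w_K)\|\le CN^{-1/2}$, the first term contributes $O_\prec(\sigma_0)$ by (2.1). For the others, use the case $(a,r)=(4,3)$ of (4.1) and $\sum_l|w_l-w_{l+1}|\sigma(w_l)^2\le C$. We obtain $\|\kappa_4(R',R\zeta,\cdot)\|\prec\sqrt N\sigma_0\Lambda$, which suffices.

For parameters in $\mathbf D$, use Lemma 4.2 in each estimate, and begin the telescoping sum with the step from $z$ to $z_0$. This step has weight at most $3\eta_0\sigma_0^2\le3$. ∎

**Lemma 4.4.** Let $\mathsf M$ be a monomial of order three with parameters in $\mathbf D$. Suppose that $\|\beta\|_*\prec N^{C\varepsilon}$. Suppose also that $\beta=\beta^\circ[R(z),I,\dots,I]$ for some $z\in\mathbf D$, with $\|\beta^\circ\|\prec N^{-1/6+C\varepsilon}$. Then
$$\Delta\mathsf M\prec N^{-1-1/400+C\varepsilon}.$$

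### 4.2. Resolvent Comparison

**Proposition 4.5.** Let $\mathbf Z$ be a finite list of observables, and let $\mathcal F$ be smooth with polynomially bounded derivatives. If $\varepsilon$ is small enough in terms of $\mathcal F$ and the orders of the tensors, then
$$\mathbb E\mathcal F(\mathbf Z(S))-\mathbb E\mathcal F(\mathbf Z(W))=O(N^{-1/500}).$$

*Proof.* Replace the observables by the integrals (3.1), and fix $Q=Q_n$. By Lemmas 4.1 and 4.2, each map $V$ in (3.1) satisfies $\|V\|_*\prec N^{C\varepsilon}$. Thus $\mathbf Z(Q)\prec N^{C\varepsilon}$, and by (4.2) and (4.3), adding the column $x$ changes $\mathbf Z$ by $O_\prec(N^{-1/3+C\varepsilon})$.

Insert (4.2), expand each $c_j$, and Taylor expand $\mathcal F$ to third order. This gives
$$\mathcal F\big(\mathbf Z(Q+xx^{\mathsf T}/N)\big)=\mathcal F(\mathbf Z(Q))+\mathcal M_1+\mathcal M_2+\mathcal M_3+O_\prec(N^{-4/3+C\varepsilon}).$$
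Here $\mathcal M_t$ is a finite sum of integrals of monomials of order $t$. The integrals are over the measures $\nu_j$ and, for averaged observables, over independent copies of $g$.

Each coefficient $\beta$ is a product of a derivative of $\mathcal F$, powers of the $b_j^{-1}$, and maps $V$ with Gaussian vectors in some legs. Lemma 2.1 gives $\|\beta\|_*\prec N^{C\varepsilon}$.

The first leg of $\beta$ is a leg of one of these maps $V$. Remove the resolvent from that leg and leave the leg free. This turns $T$ into an $(r-1)$-linear map with no larger norm $\|\cdot\|_{\rm tr}$, while the prefactor remains $N^{-r/6}$. Lemmas 4.1, 4.2 and 2.1 then give $\|\beta^\circ\|\prec N^{-1/6+C\varepsilon}$.

We have $\Delta\mathcal M_1=0$, and Lemmas 4.1, 4.3 and 4.4 control $\mathcal M_2$ and $\mathcal M_3$. Therefore
$$\mathbb E\mathcal F(\mathbf Z(S_n))-\mathbb E\mathcal F(\mathbf Z(S_{n-1}))\prec N^{-1-1/400+C\varepsilon}.$$
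Summing over $n$ completes the proof. ∎

*Proof of Theorem 1.3.* By rigidity, $|\lambda_j-z_0|\le2\eta_0$ for $j\le k$ with high probability. Since $u_j=(\lambda_j-z_0)G(z_0)u_j$, Lemma 4.1 gives
$$|T_a(u_{a_1},\dots,u_{a_r})|\prec\eta_0^r\,\|T_a[G(z_0),\dots,G(z_0)]\|\prec N^{-r/2+r\varepsilon}.$$
As $\varepsilon$ is arbitrary, part (1) follows from Lemma 2.5.

For part (2), we first consider the eigenvalues. Let $\rho$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. On the high-probability event $\hat\lambda_1\le N^\varepsilon/2$,
$$\mathbf 1(\hat\lambda_j<t-2\delta)\le\rho(n(t)-j)\le\mathbf 1(\hat\lambda_j<t-\delta).$$
Apply Proposition 4.5 to $\prod_{j\le k+1}\rho(n(t_j)-j)$, use Theorem 2.4, and let $\delta\to0$. This shows that $(\hat\lambda_j)_{j\le k+1}$ converges to $(\mathfrak a_j)_{j\le k+1}$ for $S$ as well. Consequently, for both $S$ and $W$, $\limsup_N\mathbb P(\mathcal G^c)$ tends to zero as $L\to\infty$ and $\delta\to0$.

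By mollification, we may assume that $F$ is smooth with bounded derivatives. Lemma 3.3 and Proposition 4.5 show that its expectations for $S$ and $W$ differ by at most
$$o(1)+2\sup|F|\,\big(\mathbb P_S(\mathcal G^c)+\mathbb P_W(\mathcal G^c)\big).$$
Let $N\to\infty$, and then let $L\to\infty$ and $\delta\to0$. For $W$, the claim follows from Section 2.4. ∎

## 5. Proof of Lemma 4.4

Choose points $E_++\mathrm is_1$ and $E_++\mathrm is_2$ of $\mathbf S$ with $s_1\asymp N^{-2/3+1/100}$ and $s_2\asymp N^{-1/12}$. Let $\Pi_i$ be the spectral projection of $Q$ onto $[E_+-s_i,E_++s_i]$. Then $\Pi_i=R(E_++\mathrm is_i)B_i$ with $\|B_i\|_{\rm op}\le2s_i$. Lemmas 2.3 and 4.1 give
$$\operatorname{rank}\Pi_1\prec N^{3/200},\qquad\|\kappa_a[\Pi_1,\Pi_i]\|\prec\sqrt N(s_1s_i)^{3/4}\le CN^{-11/200}\tag{5.1}$$
for $a\in\{3,4,6\}$ and $i\in\{1,2\}$.

For $z\in\mathbf D$, we also have
$$\|(I-\Pi_1)R(z)\|\le C\|R(E_++\mathrm is_1)\|\prec N^{2/3-1/400}.$$
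We may therefore replace $R$ by $\Pi_1R$ in the three factors of type $\ell$ or $Y$, at a cost of $O_\prec(N^{-1-1/400+C\varepsilon})$.

Let $(e_i)$ be an orthonormal eigenbasis of $Q$ in the range of $\Pi_1$, and put $\xi_i=\langle e_i,x\rangle$. After the replacement, each $\ell$ is a linear combination of the $\xi_i$, and each $Y$ is a linear combination of the $\xi_i^2-1$. All coefficients are $O_\prec(N^{-1/3+\varepsilon})$. The product of the three factors has $O_\prec(N^{9/200})$ terms. It thus suffices to prove
$$\Delta\big[\xi_{i_1}\cdots\xi_{i_q}\,\beta(x,\dots,x)\big]\prec N^{-11/200+C\varepsilon}\tag{5.2}$$
for $q\ge p$ and $q+p\in\{2,4,6\}$.

Expand the expectations in cumulants. The pairings cancel in $\Delta$, so the remaining partitions have block sizes $(4)$, $(6)$, $(3,3)$ or $(4,2)$. Contract the blocks containing no $e_i$ with $\beta$. By Lemma 2.1(1), the result has norm $O_\prec(N^{C\varepsilon})$. By (2.1), each other block, with its vectors $e_i$ inserted, has norm $O_\prec(1)$.

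If a block of size at least three contains two of the vectors $e_i$, then (5.1) and the Cauchy–Schwarz inequality give the bound (5.2) for that partition. Since $q\ge p$, such a block exists except when $p=q=3$ and the term is
$$\langle e_j,e_l\rangle\,\langle\kappa_4(e_i,\cdot,\cdot,\cdot),\beta\rangle.$$
In this case, split the first leg of $\beta$ using $\Pi_2$. The part in the range of $\Pi_2$ is at most $\|\kappa_4[\Pi_1,\Pi_2]\|\|\beta\|\prec N^{-11/200+C\varepsilon}$. The other part is at most
$$\|\kappa_4(e_i,\cdot,\cdot,\cdot)\|\,\|R(z)(I-\Pi_2)\|_{\rm op}\,\|\beta^\circ\|\prec N^{1/12-1/6+C\varepsilon}.$$
This proves (5.2). ∎

## Appendix A. Estimates for polynomials

Define the Appell tensors $\mathsf A_a(x)$ of a random vector $x$ by the formal series
$$\frac{e^{\langle t,x\rangle}}{\mathbb Ee^{\langle t,x\rangle}}=\sum_{a\ge0}\frac{\langle t^{\otimes a},\mathsf A_a(x)\rangle}{a!}.$$
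We use two standard consequences of this definition [GS].

- **(W1)** The tensor $x^{\otimes a}$ is a sum over families of disjoint blocks of legs. Each term has cumulants on the blocks and an Appell tensor on the remaining legs.
- **(W2)** The expectation of a tensor product of Appell tensors is a sum of products of cumulants. The sum runs over partitions of the legs in which no block lies within a single factor.

*Proof of Lemma 2.1.* A cumulant is a linear combination of tensor products of moment tensors. Each such product is an expectation over independent copies of $y$. Also $\|U\|^2=\mathbb E\|U(g_1,\dots,g_l)\|^2$ for every $l$-linear $U$. Part (1) follows from Jensen's inequality.

For (2), apply (W1) to each distinct vector of the tuple. Each resulting term is a tensor $U=V_\pi$ evaluated at Appell tensors of independent vectors. By (W2), the $2p$-th moment of its norm is a finite sum of tensor networks. Each network has $2p$ vertices, which are copies of $U$ or $\bar U$. They are joined by inner products and by cumulants, each touching at least two vertices.

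Order the vertices. View each cumulant or inner product as an operator from its legs at its earliest vertex to its other legs. By (1.1), this operator has norm $O_\prec(1)$. View each vertex as an operator from its incoming legs to its outgoing legs, of norm at most $\|U\|$. The network is a composition of these operators, tensored with identities, so it is $O_\prec(\|U\|^{2p})$.

This proves (2), since leaving legs free only restricts the set of $\pi$. The same argument proves (3), as $\mathsf A_1(x)=x$ and $\mathsf A_2(x)=xx^{\mathsf T}-I$. ∎

*Proof of Proposition 1.2.* In case (3) the cumulant tensors are diagonal with bounded entries, and (1.1) is the Cauchy–Schwarz inequality. Case (1) reduces to case (2), because an isotropic log-concave vector has Poincaré constant $C_P=O(\log M)$ [Kla].

In case (2), all moments are finite. For symmetric $U$ of order $a\ge1$, the polynomial $\langle U,\mathsf A_a(y)\rangle$ is centered and has gradient $a\,U(\mathsf A_{a-1}(y),\cdot)$. Iterating the Poincaré inequality gives
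$$\mathbb E\langle U,\mathsf A_a(y)\rangle^2\le C_P^a(a!)^2\|U\|^2.$$
By (W2), $\mathbb E\big[\langle U,\mathsf A_a\rangle\langle U',\mathsf A_{r-a}\rangle\big]$ equals $\langle\kappa_r,U\otimes U'\rangle$ plus terms containing only lower cumulants. Each such term pairs $U$ with $U'$ through a tensor product of lower cumulants, viewed as operators. Induction on $r$ proves (1.1). ∎

*Proof of Lemma 2.5.* The orthogonal complement of the traceless tensors is spanned by tensors with a factor $I$ in two legs. On orthonormal frames, these give polynomials of lower degree. By induction on the degree, $P(\mathbf U)=p(\sqrt M\,\mathbf U)$ on frames, where
$$p(X)=\sum_{r,a}T'_a(X_{a_1},\dots,X_{a_r})$$
and all $T'_a$ are traceless. We may take them symmetric under simultaneous permutations of the legs and of $a$.

Let $\Gamma$ be a standard Gaussian $M\times k$ matrix. Tracelessness and Wick's formula give $\tau^2:=\mathbb Ep(\Gamma)^2=\sum_{r,a}r!\,\|T_a'\|^2$. We may write $\sqrt M\,\Theta=\Gamma B$, where $B=(\Gamma^{\mathsf T}\Gamma/M)^{-1/2}=I+O(M^{-1/2})$ in every $L^q$. Multilinearity, Hölder's inequality and Gaussian hypercontractivity give
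$$\|p(\Gamma B)-p(\Gamma)\|_{L^2}\le CM^{-1/2}\tau.$$
Hence $\tau\le2\|P(\Theta)\|_{L^2}$ for large $M$. Take $T_a=\varphi^{r/2}T'_a$. ∎

*Proof of Corollary 1.4.* Under the law of $\Theta$, each listed statistic has bounded second moment. For (3), this holds because $M\sum_au(a)^4$ has mean $3M/(M+2)$ and variance $O(1/M)$ on the sphere. By Theorem 1.3, it remains to compute the limits for $\sqrt M\,\Theta=\Gamma B$, where $B\to I$.

Part (1) is immediate. For (2), diagonalize $A$, with eigenvalues $\alpha_l$, and apply Lyapunov's theorem to $\sum_l\alpha_l(\Gamma_{li}\Gamma_{lj}-\delta_{ij})/\|A\|$. For (3), we may use the columns of $\Gamma$ divided by their norms. Indeed, the off-diagonal entries of $B$ are $O(M^{-1/2})$ in probability, as are the averages $M^{-1}\sum_l\Gamma_{lj}^3\Gamma_{li}$ for $i\ne j$. The delta method then reduces the statistic to $(24M)^{-1/2}\sum_l(\Gamma_{lj}^4-6\Gamma_{lj}^2+3)$, and each summand has variance $24$. ∎

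## Appendix B. Proof of Lemma 4.1

Normalize $T$ so that $\|T\|_{\rm tr}=1$. Let $V_\alpha(H)$ run over the normalized maps
$$\frac{\kappa_a[G(z_1),\dots,G(z_r)]}{\sqrt N\,\sigma(z_1)\cdots\sigma(z_r)}$$
appearing in (4.1), together with $N^{-r/6}T[G(z_0),\dots,G(z_0)]$. There are $O(\log^3N)$ of them. Set
$$\Phi(H)=1+\sum_\alpha\|V_\alpha(H)\|_*^2.$$
Then $\Lambda\le2\Phi^{1/2}$, and it suffices to prove $\Phi(H)\prec1$.

**Step 1: the Wishart matrix.** Let $H=W$, and write $G_j=G(z_j)$ and $\sigma_j=\sigma(z_j)$. Let $\zeta$ be an independent test tuple, and let $\Pi$ project onto its span. By Lemma 2.1, the distinct vectors of $\zeta$ have Gram matrix $M(I+O_\prec(N^{-1/2}))$. Moreover,
$$\|G_j\zeta_j\|\prec\sqrt N\sigma_j,\qquad N^{-1}\zeta_i^{\mathsf T}G_j\zeta_j\prec N^{-1}\big(|\operatorname{Tr}G_j|+\|G_j\|\big)\prec\min(1,\sigma_j).$$
So $\Pi G_j\zeta_j$ is a combination of the $\zeta_i$ with coefficients $O_\prec(\min(1,\sigma_j))$.

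The real and imaginary parts of the vectors $\Pi^\perp G_j\zeta_j$ lie in the span of an orthonormal $2r$-frame in the range of $\Pi^\perp$. Conjugate $W$ by a Haar orthogonal matrix that fixes the $\zeta_i$. This preserves the law of $(W,\zeta)$ and makes the frame uniform. We may realize the new frame as $\Pi^\perp\Gamma(\Gamma^{\mathsf T}\Pi^\perp\Gamma)^{-1/2}$, where $\Gamma$ is an independent Gaussian $M\times2r$ matrix.

We have $\Gamma^{\mathsf T}\Pi^\perp\Gamma=M(I+O_\prec(N^{-1/2}))$. Also, the columns of $\Pi\Gamma$ are combinations of the $\zeta_i$ with coefficients $O_\prec(N^{-1/2})$. Hence, jointly in law,
$$G_j\zeta_j=\sum_ip_{ji}\zeta_i+\sum_lq_{jl}\Gamma_l,\qquad p_{ji}\prec\min(1,\sigma_j),\quad q_{jl}\prec\sigma_j.\tag{B.1}$$
Insert (B.1) and expand. Each term is a product of coefficients and a value $\kappa_a(\zeta')$ or $T(\zeta')$ at a test tuple $\zeta'$.

For $\kappa_a$, the contractions in Lemma 2.1(2) are with nothing, with $I$, or with $\kappa_3$, and at least one leg remains free. By (2.1), $\|\kappa_a(\zeta')\|\prec\sqrt N$. The coefficients contribute $O_\prec(\prod_j\sigma_j)$.

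For $T$, suppose that $l$ legs of $\zeta'$ carry copies of $y$. At most $l/3$ blocks have size three or more, and each costs $O_\prec(\sqrt N)$. Thus $\|T(\zeta')\|\prec N^{l/6}$. The coefficients contribute $O_\prec(\sigma_0^{r-l})$, so the term is $O_\prec(N^{r/6})$.

We conclude that $V_\alpha(W)(\zeta)$ has norm $O_\prec(1)$. By Jensen's inequality, $\mathbb E\Phi(W)^K\le N$ for every fixed $K$ and large $N$.

**Step 2: adding one column.** Write $\Phi=\Phi(Q_n)$ and $\Phi^x=\Phi(Q_n+xx^{\mathsf T}/N)$. In (4.2), Lemma 2.1 gives $\|V_\alpha(x^J,\zeta^{J^c})\|\prec\Phi^{1/2}$. Take the squared norm of (4.2), expand the $c_j$, and average over $\zeta$. Using (4.3), we obtain
$$\Phi^x=\Phi+D_1+D_2+O_\prec(\Psi^3\Phi),\qquad D_t\prec\Psi^t\Phi.\tag{B.2}$$
Here $D_t$ is a sum of $O(\log^3N)$ averages over $\zeta$ of monomials of order $t$, with $\|\beta\|\prec\Phi$. Their parameters lie in $\mathbf S$, which is closed under conjugation. Using an independent copy of $\zeta$, we may also write $D_1^2$ as a sum of averages of monomials of order two, with $\|\beta\|\prec\Phi^2$. Lemma 4.3 therefore gives
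$$\Delta D_1=0,\qquad\Delta D_2\prec N^{-7/6}\Phi^{3/2},\qquad\Delta(D_1^2)\prec N^{-7/6}\Phi^{5/2}.\tag{B.3}$$

**Step 3: closing the estimate.** Fix $\delta\in(0,\frac1{10})$ and an integer $K\ge1$. Put $L=N^\delta$ and
$$\psi(t)=\frac{t^K}{1+(t/L)^K}.$$
For $t'\in[t/2,2t]$ and $j=1,2,3$,
$$t^j|\psi^{(j)}(t')|\le\frac{C_K\,\psi(t)}{1+(t/L)^K},\qquad\frac{t^{1/2}}{1+(t/L)^K}\le L^{1/2}.$$
By (B.2) and Taylor's theorem,
$$\psi(\Phi^x)=\psi(\Phi)+\psi'(\Phi)(D_1+D_2)+\tfrac12\psi''(\Phi)D_1^2+O_\prec\big(\Psi^3\psi(\Phi)\big).$$
Since $\Psi^3=N^{-1-3\varepsilon/4}$, it follows from (B.3) that
$$\Delta\psi(\Phi^x)\prec\big(N^{-7/6}L^{1/2}+\Psi^3\big)\psi(\Phi)\le2N^{-1-3\varepsilon/4}\psi(\Phi).$$

We have $\frac12\le\psi\le L^K$ on $[1,\infty)$. By (B.2), $\psi(\Phi(Q_n))\le2\psi(\Phi(S_{n-1}))$ with high probability. Taking expectations gives
$$\mathbb E\psi(\Phi(S_n))\le(1+N^{-1-\varepsilon/2})\,\mathbb E\psi(\Phi(S_{n-1})).$$
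Step 1 now yields $\mathbb E\psi(\Phi(S_n))\le2N$ for all $n$. Therefore
$$\mathbb P\big(\Phi(S_n)\ge N^\delta\big)\le4N^{1-K\delta}.$$
As $\delta$ and $K$ are arbitrary, $\Phi(S_n)\prec1$. The bound for $Q_n$ follows from (B.2). ∎
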